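# Permanent matter wave switching in two-component Bose–Einstein condensates without integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact results on matter wave switching by bright solitons require three equal scattering lengths and a Riccati relation between the trap, the interaction and the gain. We allow both requirements to fail by a small amount δ. Under an explicit condition on the relative speeds, we prove that N solitons survive their collision and stay within O(δ^{1/2}) of a sum of solitons, in the energy norm, for all later times. Their populations follow the Manakov prediction for a time exponentially large in δ^{-1/2}, and obey an energy inequality forever. For every form of mismatch between the scattering lengths, we then construct collisions that permanently switch a fraction of a soliton's atoms arbitrarily close to one. The main tool is a maximum principle for the twice-integrated density, which gives almost monotonicity of the localized momentum for a cubic attractive interaction.

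## I. Introduction

Attractive Bose–Einstein condensates (BECs) support bright solitons [1]. In a two-component condensate each soliton also carries a polarization, which records how its atoms are shared between the hyperfine states. In the integrable Manakov model, collisions change this polarization [2,3], and Babarro et al. [4] proposed the effect as a matter wave switch. Rajendran, Muruganandam and Lakshmanan [5] obtained exact switching solutions with a time-dependent trap, scattering length and gain, by reducing the Gross–Pitaevskii (GP) equations to the Manakov system. The reduction was later extended to Rabi-coupled condensates [6].

These solutions depend on exact identities between the physical parameters. When the identities fail, a collision emits radiation, and it is no longer clear that the solitons or their populations last. Formal perturbation theory describes the collision itself [7]. Stability of N-solitons is known in H^N for the exact Manakov system [8]. For non-integrable coupled systems, special multi-soliton solutions have been constructed [9], and particular collisions have been analysed for scalar equations [10].

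The closest all-time result without integrability is that of Martel, Merle and Tsai [11], on sums of separated scalar solitons with large relative speeds. It assumes a nonlinearity that is flat at zero, which excludes the cubic GP interaction. To our knowledge, all-time stability of several solitons has not been proved for a non-integrable attractive cubic system.

Theorem 1 below proves such stability near the Manakov point, including the passage through the collision. Theorem 2 shows that a mismatch of the scattering lengths can lock an almost complete switch. We follow the energy strategy of Ref. [11] and replace its monotonicity estimate by a new one, Proposition 3. Its proof touches the twice-integrated density by parabolas. Liu and Yang [12] use such contact points at fixed time to build virial multipliers for blow-up. Here they enter a space-time maximum principle.

Section II reduces the GP equations to a perturbed Manakov system. Section III states the stability theorem and Section IV proves it. Section V constructs permanent switches, and Section VI summarizes the results and their limits.

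## II. Mapping the coupled GP equations onto a perturbed Manakov system

Consider the model of Ref. [5] with independent attractive couplings $R_{jk}=R_{kj}$:

$$
i\partial_t\Psi_j=-\tfrac12\partial_x^2\Psi_j+\Big[\tfrac12\Omega^2(t)x^2-\mu_j+\tfrac i2\gamma(t)-\sum_{k=1}^2R_{jk}(t)|\Psi_k|^2\Big]\Psi_j. \tag{1}
$$

Let $\lambda(t)>0$ solve $\ddot\lambda+\Omega^2\lambda=0$, and put $\Gamma=\int_0^t\gamma$. The lens transformation

$$
\Psi_j=\lambda^{-1/2}\exp\Big[\frac\Gamma2+i\mu_jt+\frac{i\dot\lambda x^2}{2\lambda}\Big]q_j(X,T),\qquad X=\frac x\lambda,\qquad T=\frac12\int_0^t\lambda^{-2}
$$

gives

$$
i\partial_Tq_j+\partial_X^2q_j+2\sum_kg_{jk}(T)|q_k|^2q_j=0,\qquad g_{jk}=\lambda e^{\Gamma}R_{jk}. \tag{2}
$$

The two requirements of Ref. [5] together say that $g_{jk}\equiv1$ for some choice of $\lambda$. We assume instead that, for $T\ge T_0$,

$$
g_{jk}=1+\delta h_{jk}(T),\qquad |h_{jk}|\le1,\qquad\int_{T_0}^\infty|h_{jk}'|\,dT\le1, \tag{3}
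$$

with $h$ real, symmetric and absolutely continuous. Write $h^\infty=\lim_{T\to\infty}h$. The simplest example is a waveguide with constant, slightly unequal scattering lengths. If $T(t)$ has a finite limit, as in the expulsive example of Ref. [5], we continue $h$ by a constant and read the results on the physical range of $T$.

Write $q=(q_1,q_2)$ and

$$
\rho_j=|q_j|^2,\qquad\rho=\rho_1+\rho_2,\qquad p=\operatorname{Im}q^\dagger q_X,\qquad W=\sum g_{jk}\rho_j\rho_k.
$$

The norm $\|\cdot\|$ is that of $H^1(\mathbb R;\mathbb C^2)$, and $\langle u,w\rangle=\operatorname{Re}\int u^\dagger w$. Equation (2) implies

$$
\rho_T+2p_X=0,\qquad p_T+\partial_X\big(2|q_X|^2-\tfrac12\rho_{XX}-W\big)=0, \tag{4}
$$

and each $\rho_j$ has its own continuity equation. The energy satisfies

$$
E=\int(|q_X|^2-\rho^2)-\delta\mathcal V,\qquad\mathcal V=\int\sum h_{jk}\rho_j\rho_k,\qquad E'=-\delta\int\sum h_{jk}'\rho_j\rho_k. \tag{5}
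$$

Since $H^1$ is an algebra, (2) is locally well posed. Mass conservation, (5) and the bound $\int\rho^2\le\|q\|_2^3\|q_X\|_2$ make every solution global and bounded in $H^1$. Integral identities derived below for smooth solutions extend to $H^1$ by approximation.

## III. Multi-soliton solutions and their stability

For $\kappa>0$, real $\nu,a$, and a unit vector $v\in\mathbb C^2$, put

$$
S_{\kappa,\nu,a,v}(X)=v\,\kappa\operatorname{sech}[\kappa(X-a)]\,e^{i\nu(X-a)}.
$$

Let $Q$ be a Manakov $N$-soliton with parameters $k_n=\kappa_n+i\nu_n$, where $\nu_1<\dots<\nu_N$. We use the following known consequences of its determinant formula [2,3,13]. As $T\to\pm\infty$,

$$
\Big\|Q(T)-\sum_nS_n^\pm(T)\Big\|\le Ce^{-c|T|},\qquad S_n^\pm=e^{i|k_n|^2T}S_{\kappa_n,\nu_n,\,a_n^\pm+2\nu_nT,\,v_n^\pm}. \tag{6}
$$

The outgoing polarizations $v_n^+$ can be prescribed freely. The collision factorizes into collisions of neighbouring pairs, in any order. When soliton $l$ overtakes soliton $n$,

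$$
v_l^{\rm after}\propto\big[I+(b_{ln}-1)\,v_n^{\rm after}(v_n^{\rm after})^\dagger\big]v_l^{\rm before},\qquad b_{ln}=\frac{k_l-k_n}{k_l+k_n^*}. \tag{7}
$$

We impose a relative-speed condition of the kind used in Ref. [11]:

$$
|\kappa_{n+1}^2-\kappa_n^2|<(\nu_{n+1}-\nu_n)^2,\qquad1\le n<N. \tag{8}
$$

It holds at all speeds for solitons of equal atom number. It also holds for the pair $k=2-i,\ 1+i$ of Ref. [5]. Equivalently,

$$
\sigma_n:=\frac{|k_{n+1}|^2-|k_n|^2}{2(\nu_{n+1}-\nu_n)}\in(\nu_n,\nu_{n+1}).
$$

Set $\sigma_0=-\infty$ and $\sigma_N=\infty$. Among the atoms in the cell $2\sigma_{n-1}T<X<2\sigma_nT$, let $f_n(T)$ be the fraction in state $|1\rangle$. This continuous function is unchanged by the lens transformation. The incoming and outgoing Manakov fractions are $f_n^\pm=|(v_n^\pm)_1|^2$. Finally, define

$$
\hat h(s)=h^\infty_{11}s^2+2h^\infty_{12}s(1-s)+h^\infty_{22}(1-s)^2,\qquad H(f)=\sum_n\kappa_n^3\,\hat h(f_n).
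$$

**Theorem 1.** *Fix $T_0$ and an $N$-soliton $Q$ satisfying (8). There are $C,\alpha,\delta_0>0$ with the following property. Assume (3) with $0<\delta<\delta_0$, and let $q$ solve (2) with $\|q(T_0)-Q(T_0)\|\le\delta$. Put $T_*=\delta^{-\alpha}$ and $\tau=\max_{j,k}\int_{T_*}^\infty|h'_{jk}|$. Then $\|q-Q\|\le C\delta^{3/4}$ on $[T_0,T_*]$, and the following hold for every $T\ge T_*$.*

*(a) There are positions $a_n(T)$ and unit vectors $v_n(T)$ such that*

$$
\Big\|q(T)-\sum_nS_{\kappa_n,\nu_n,a_n,v_n}\Big\|\le C\delta^{1/2},\qquad|a_n-2\nu_nT|\le C(1+\delta^{1/2}T).
$$

*(b) $|f_n(T)-f_n^+|\le C(\delta^{3/4}+\delta\log T)$.*

*(c) $\big|\sum_n\kappa_n(f_n(T)-f_n^+)\big|\le C\delta^{3/4}$ and $H(f(T))\ge H(f^+)-C(\delta^{\alpha/6}+\tau)$.*

By (b), every such Manakov switch is reproduced to accuracy $O(\delta^{1/2})$ until $T=\exp(\delta^{-1/2})$. The bounds on the error in (a) and on the populations in (c) are uniform in time.

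## IV. Persistence of the solitons during and after the interaction

Throughout, $\delta$ is small, and the constants $C,c>0$ are independent of $\delta$, $h$ and $T$.

### A. Distance from a single soliton

For $u\ne0$ with mass $M=\int|u|^2$ and momentum $P=\operatorname{Im}\int u^\dagger u_X$, define

$$
\mathcal D(u)=\int(|u_X|^2-|u|^4)-e(M,P),\qquad e(M,P)=\frac{P^2}M-\frac{M^3}{12}.
$$

The inequality $\mathcal D\ge0$ goes back to Sz.-Nagy [14]. We need its standard stability version and include a short proof.

**Lemma 1.** *With $\kappa=M/2$ and $\nu=P/M$, there are $a,v$ such that $\|u-S_{\kappa,\nu,a,v}\|^2\le C_0\mathcal D(u)$. The constant is locally uniform in $(\kappa,\nu)$.*

*Proof.* After a boost and a translation, we may assume that $\nu=0$ and that $F(X)=\int_{-\infty}^X|u|^2-\kappa$ vanishes at $0$. Put $J=u_X+Fu$. Integration by parts gives $\|J\|_2^2=\mathcal D(u)$ and

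$$
F'+F^2-\kappa^2=2\operatorname{Re}\int_{-\infty}^Xu^\dagger J=O(\|J\|_2).
$$

Let $F_0=\kappa\tanh\kappa X$ and $d=F-F_0$. Then $d'+(F+F_0)d=O(\|J\|_2)$ and $d(0)=0$. Both $F$ and $F_0$ have the sign of $X$, so integrating outward gives $\|d\|_\infty\le C\|J\|_2$. Solving $u_X+F_0u=J-du$, we find

$$
u(X)=u(0)\operatorname{sech}\kappa X+\int_0^X\frac{\cosh\kappa Y}{\cosh\kappa X}\,(J-du)(Y)\,dY.
$$

The kernel is at most $2e^{-\kappa|X-Y|}$, so the integral is $O(\|J\|_2)$ in $H^1$. Comparing masses gives $|u(0)|=\kappa+O(\|J\|_2)$. ∎

Conversely, $\mathcal D$ is smooth, nonnegative and zero on solitons. Near a soliton it is therefore at most a constant times the squared distance to that soliton.

Fix $C_0$ for a neighbourhood of all the $k_n$. Choose $r>0$ with

$$
|\nu_l-\sigma_n|\ge4r\ \text{ for all }l,n,\qquad8C_0(\nu_N-\nu_1)r\le1. \tag{9}
$$

Put $y=X/(2T)$. Let $\psi$ rise monotonically from $0$ to $1$ on $[-r,r]$, with $\psi'$ even and with $\sqrt\psi$ and $\sqrt{1-\psi}$ smooth. Define $\psi_0=1$, $\psi_N=0$, $\psi_n=\psi(y-\sigma_n)$ for $1\le n<N$, and $\phi_n=(\psi_{n-1}-\psi_n)^{1/2}$. Then $\sum\phi_n^2=1$, and the derivatives of $\phi_n$ are $O(1/T)$.

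### B. Passage through the collision

**Lemma 2.** *There are $K\ge3$ and $A$ such that $\|q(T)-Q(T)\|\le A\delta(1+|T|)^K$ for $T_0\le T\le\delta^{-1/(4K)}$.*

*Proof.* We use the localized energy method of Ref. [15]. Let $w=q-Q$. On any fixed interval $[T_0,T_1]$, Gronwall's inequality gives $\|w\|\le C(T_1)\delta$. For $T\ge T_1$, write $S_n=S_n^+$. As long as $\|w\|^2\le\delta$, (6) gives

$$
iw_T=Lw+\mathcal R,\qquad L=-\partial_X^2-\sum_nV_n,\qquad\|\mathcal R\|\le C(\delta+e^{-cT}\|w\|),
$$

where $V_nw=2|S_n|^2w+4\operatorname{Re}(S_n^\dagger w)S_n$. Put $\mathcal A_n=|k_n|^2+2i\nu_n\partial_X$ and

$$
\mathcal B_n(u)=\langle(-\partial_X^2-V_n+\mathcal A_n)u,u\rangle,\qquad\mathcal B=\langle Lw,w\rangle+\sum_n\langle\mathcal A_n\phi_nw,\phi_nw\rangle.
$$

Then $\mathcal B=\sum\mathcal B_n(\phi_nw)+O(T^{-2}\|w\|^2)$.

We have $\partial_TV_n=[i\mathcal A_n,V_n]$. Hence the terms of $\mathcal B'$ containing $V_n$ cancel, up to an exponentially small error from the region where $\phi_n\ne1$. Every other term contains either $\mathcal R$ or a derivative of a cutoff. Therefore

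$$
|\mathcal B'|\le C\big(\|w\|^2/T+\delta\|w\|\big). \tag{10}
$$

Let $Z$ run over the derivatives of the exact solutions $S_n$ with respect to their parameters $(\kappa,\nu,a,v)$. Each $Z$ has size $O(T)$, is exponentially localized at its soliton, and solves $iZ_T=(-\partial_X^2-V_n)Z$. Consequently

$$
\Big|\frac d{dT}\langle w,iZ\rangle\Big|\le CT(\delta+e^{-cT}\|w\|). \tag{11}
$$

In the rest frame of $S_n$, write $s=\kappa_n\operatorname{sech}\kappa_nX$ and $u=(u_1+iu_2)v+u_3v^\perp$, with $u_1,u_2$ real. Then

$$
\mathcal B_n(u)=\langle L_+u_1,u_1\rangle+\langle L_-u_2,u_2\rangle+\langle L_-u_3,u_3\rangle,\qquad L_\pm=-\partial_X^2+\kappa_n^2-(4\pm2)s^2.
$$

By Ref. [16], $L_+$ is $H^1$-coercive on $\{s,Xs\}^\perp$. The operator $L_-$ is nonnegative with isolated kernel spanned by $s$, so it is coercive on both $s^\perp$ and $(\partial_\kappa s)^\perp$. The scalar products with these functions are combinations of the $\langle u,iZ\rangle$ with coefficients $O(T)$. For large $T$ it follows that

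$$
\|w\|^2\le C\mathcal B+CT^2\sum_Z\langle w,iZ\rangle^2. \tag{12}
$$

Suppose that $\|w\|\le A\delta T^K$ from $T_1$ up to the present time. Integrating (10) and (11) and using (12), we get

$$
\|w\|^2\le\delta^2T^{2K}\Big[C(T_1)(1+A)+\frac{CA^2}K+CA^2\Big(\int_{T_1}^\infty t^{K+1}e^{-ct}dt\Big)^2\Big].
$$

Here $C$ is independent of $K$, $T_1$ and $A$. Choose these three large, in that order, so that the bracket is at most $A^2/4$. On the stated interval $A\delta T^K\le\delta^{1/2}$, so continuity completes the proof. ∎

Taking $\alpha=1/(4K)$ proves the assertion of Theorem 1 on $[T_0,T_*]$.

### C. Momentum transport between the solitons

Let $\chi$ be a smooth step rising monotonically from $0$ to $1$ inside $[\sigma_*-r,\sigma_*+r]$. Put $\tilde\chi(y)=\int_{-\infty}^y\sigma\chi'(\sigma)\,d\sigma$ and

$$
G_\chi(T)=\int[\chi(y)p-\tilde\chi(y)\rho]\,dX=\int\chi'(\sigma)\int_{2\sigma T}^\infty(p-\sigma\rho)\,dX\,d\sigma.
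$$

For a cubic interaction, a direct lower bound on $G_\chi'$ has a loss proportional to $1/T$, which is not integrable. The next result removes this loss. It uses only that $g$ is bounded and symmetric and that $q$ is bounded in $H^1$.

**Proposition 3.** *Let $T_1$ be sufficiently large, $T_2>T_1$ and $0<m\le1$. Suppose that*

$$
\int_{|y-\sigma_*|\le2r}(|q|^2+|q_X|^2)\,dX\le m\quad\text{on }[T_1,T_2].
$$

*Then $G_\chi(T_2)\ge G_\chi(T_1)-CmT_1^{-1/6}$. Neither $C$ nor the threshold for $T_1$ depends on $m$ or $T_2$.*

*Proof.* The errors are summable over dyadic intervals, so we may assume $T_2\le2T_1$. From (4),

$$
|G_\chi'|+\Big|\frac d{dT}\int\chi(y)\rho\Big|\le\frac{Cm}T. \tag{13}
$$

The continuity equation provides a $C^1$ function $\Theta$ with

$$
\Theta_X=-\int_X^\infty\rho,\qquad\Theta_T=2\int_X^\infty p.
$$

Fix $\sigma$ with $|\sigma-\sigma_*|\le r$. Let $\Lambda(T)$ be the affine function that agrees with $\Theta(2\sigma T,T)$ at $T_1$ and $T_2$. Steps 1–3 prove the approximate convexity

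$$
\Theta(2\sigma T,T)\le\Lambda(T)+CmT_1^{2/3}. \tag{14}
$$

*Step 1: a penalized maximum.* Let $M_0$ be the value of $\int\chi\rho$ at $T_1$, and set

$$
\theta(\xi,T)=\Theta(2\sigma T+\xi,T)+M_0\xi.
$$

By the hypothesis and (13), $|\theta_\xi|\le C_1m$ for $|\xi|\le2rT_1$.

Put $\ell=T_1^{1/3}$. Take a real even $\zeta\in C_c^\infty(-1,1)$ with $\int\zeta^2=1$, and let $\zeta_\ell=\ell^{-1/2}\zeta(\cdot/\ell)$. Define $\bar\theta=\theta*\zeta_\ell^2$, the convolution being in $\xi$. Consider

$$
\Phi=\bar\theta(\xi,T)-\Lambda(T)-\frac{m\xi^2}{\ell^2}-\frac{C_2m}{\ell^4}(T-T_1)(T_2-T)
$$

on $|\xi|\le rT_1$, $T_1\le T\le T_2$. The constant $C_2$ is fixed in Step 3.

Let $(\xi_0,T')$ be a maximum point. Comparison with $(0,T')$ gives $|\xi_0|\le C_1\ell^2$. For large $T_1$, the points $\xi_0\pm3\ell$ therefore lie in the domain.

*Step 2: there are few atoms near the maximum.* Let $\mu$ be the mass in $|\xi-\xi_0|\le\ell$ at time $T'$. Since $\bar\theta_{\xi\xi}=\rho*\zeta_\ell^2$, we have at that time

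$$
\ell\mu\le\int(3\ell-|\xi-\xi_0|)_+\,\bar\theta_{\xi\xi}\,d\xi=\bar\theta(\xi_0+3\ell)+\bar\theta(\xi_0-3\ell)-2\bar\theta(\xi_0)\le18m.
$$

The last inequality follows from the maximality of $\Phi$. Thus $\mu\le18m/\ell$.

*Step 3: the maximum lies at an end time.* Centre $\zeta_\ell$ at $X=2\sigma T'+\xi_0$, and put $\mathcal K=\int\zeta_\ell^2|q_X-i\sigma q|^2$. By (4), $\bar\theta$ is $C^2$ in $T$, and at the maximum

$$
\bar\theta_{TT}=4\mathcal K-\int(\zeta_\ell^2)''\rho-2\int\zeta_\ell^2W.
$$

Using $|\rho_X|\le2|q||q_X-i\sigma q|$, we obtain

$$
\sup\zeta_\ell^2\rho\le\int|(\zeta_\ell^2\rho)_X|\le C\mu\ell^{-2}+C(\mu\mathcal K/\ell)^{1/2}.
$$

Moreover $\int\zeta_\ell^2|W|\le C\mu\sup\zeta_\ell^2\rho$. Young's inequality and Step 2 now give

$$
\bar\theta_{TT}\ge-C(\mu\ell^{-3}+\mu^2\ell^{-2}+\mu^3\ell^{-1})\ge-C_3m\ell^{-4},
$$

with $C_3$ independent of $C_2$. Take $C_2=C_3$. Then $\Phi_{TT}>0$ at the maximum, which forces $T'\in\{T_1,T_2\}$.

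At those times $\Phi\le C_1m(|\xi_0|+\ell)\le Cm\ell^2$. Hence $\Phi(0,T)\le Cm\ell^2$ for every $T\in[T_1,T_2]$. Since $|\bar\theta-\theta|\le C_1m\ell$ and $T_1^2\ell^{-4}=\ell^2$, this proves (14).

*Step 4: from convexity to monotonicity.* The function

$$
\vartheta(T)=\tfrac12\int\chi'(\sigma)\,\Theta(2\sigma T,T)\,d\sigma
$$

has derivative $G_\chi$. By (14), it lies at most $CmT_1^{2/3}$ above its chord. Call the slope of that chord $s_0$, and put $d=T_1^{5/6}$.

If $T_2-T_1\le d$, the proposition follows from (13). Otherwise, the mean of $G_\chi$ on $[T_1,T_1+d]$ is at most $s_0+CmT_1^{-1/6}$. Its mean on $[T_2-d,T_2]$ is at least $s_0-CmT_1^{-1/6}$. By (13), these means differ from $G_\chi(T_1)$ and $G_\chi(T_2)$ by at most $Cmd/T_1=CmT_1^{-1/6}$. ∎

### D. Proof of Theorem 1

Let $\varepsilon(T)$ be the distance from $q(T)$ to the set of sums $\sum S_{\kappa_n,\nu_n,a_n,v_n}$ with $|a_n-2\nu_nT|\le2rT$. This function is continuous, and $\varepsilon(T_*)\le C\delta^{3/4}$. Suppose that

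$$
\bar\varepsilon:=\sup_{[T_*,\bar T]}\varepsilon\le\delta^{1/3}.
$$

We show that $\bar\varepsilon\le C\delta^{1/2}$, with $C$ independent of $\bar T$.

*Positions.* Choose $\omega\in C_c^\infty(-3r,3r)$ with $\omega(s)=s$ for $|s|\le2r$, and let $Y_n=2T\int\omega(y-\nu_n)\rho$. Replacing $q$ by a nearest sum of solitons gives

$$
Y_n=2\kappa_n(a_n-2\nu_nT)+O(1+\bar\varepsilon T),\qquad Y_n'=2\int[(\omega-y\omega')\rho+\omega'p]=O(\bar\varepsilon+e^{-cT}).
$$

Since $Y_n(T_*)=O(1)$, it follows that

$$
|a_n-2\nu_nT|\le C(1+\bar\varepsilon T)\le rT. \tag{15}
$$

*Localization.* Let $u_n=\phi_nq$, with mass $M_n$ and momentum $P_n$, and put $\mathcal D(T)=\sum\mathcal D(u_n)$. Define

$$
m(T)=\sum_{n<N}\int_{|y-\sigma_n|\le2r}(|q|^2+|q_X|^2),\qquad\bar m=\delta+\sup_{[T_*,\bar T]}m.
$$

The assumption on $\bar\varepsilon$ gives $\mathcal D,\bar m\le C\delta^{2/3}$, and Lemma 2 gives $\mathcal D(T_*)\le C\delta^{3/2}$.

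The soliton that Lemma 1 assigns to $u_n$ is within $O(\delta^{1/3})$ of $S_{\kappa_n,\nu_n,a_n,v_n}$. Its centre is therefore within $1$ of $a_n$, and its tails in the regions defining $m$ are exponentially small. Pointwise, $\sum(|u_n|^2+|\partial_Xu_n|^2)\ge|q|^2+|q_X|^2$. Hence

$$
m(T)\le2C_0\mathcal D(T)+\delta^2. \tag{16}
$$

*Energy balance.* The cutoffs vary only in the regions defining $m$, where $\rho\le Cm$. Therefore

$$
E=\sum_ne(M_n,P_n)+\mathcal D-\delta\mathcal V+O(mT^{-2}+m^2).
$$

Let $\Delta$ denote the increment from $T_*$ to $T$. Put

$$
\mathcal M_n=\int\psi_n\rho,\qquad\mathcal P_n=\int\psi_np,\qquad I_n=\Delta(\mathcal P_n-\sigma_n\mathcal M_n),\qquad z=\sum_n(|\Delta M_n|+|\Delta P_n|).
$$

On the segment between the two values of $(M_n,P_n)$, the gradient of $e$ is $(-|k_n|^2,2\nu_n)+O(\delta^{1/3})$. Summing by parts, and using conservation of total mass and momentum, we obtain

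$$
\Delta\sum_ne(M_n,P_n)=2\sum_{n<N}(\nu_{n+1}-\nu_n)I_n+O(\delta^{1/3}z).
$$

By (5), $|\Delta E|\le C\delta\tau$. With $\epsilon_1=T_*^{-1/6}=\delta^{\alpha/6}$, these relations give

$$
\mathcal D(T)+2\sum_{n<N}(\nu_{n+1}-\nu_n)I_n=\delta\,\Delta\mathcal V+O(\delta\tau+\delta^{1/3}z+\epsilon_1\bar m). \tag{17}
$$

*Use of monotonicity.* Since $\psi'$ is even, $\tilde\psi_n-\sigma_n\psi_n$ is supported in $|y-\sigma_n|\le r$ and takes values in $[-r,0]$. Thus

$$
G_{\psi_n}-rm\le\mathcal P_n-\sigma_n\mathcal M_n\le G_{\psi_n},
$$

and Proposition 3 yields

$$
I_n\ge-rm(T)-C\epsilon_1\bar m. \tag{18}
$$

As $\mathcal D\ge0$ and $\mathcal V$ is bounded, (17) and (18) imply $|I_n|\le C(\bar m+\delta^{1/3}z)$.

Next apply Proposition 3 to the two steps $\psi(2(y-\sigma_n)\mp r)$. Their functionals equal $\mathcal P_n-(\sigma_n\pm r/2)\mathcal M_n+O(\bar m)$, so

$$
I_n\mp\tfrac r2\Delta\mathcal M_n\ge-C\bar m.
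$$

This bounds $|\Delta\mathcal M_n|$, and then $|\Delta\mathcal P_n|$, by $C(\bar m+\delta^{1/3}z)$. Hence $z\le C\bar m$.

Now insert (16) and (18) into (17). By the choice of $r$ in (9),

$$
0\le\tfrac12\mathcal D(T)\le\delta\,\Delta\mathcal V+C(\delta\tau+\epsilon_1\bar m). \tag{19}
$$

Together with (16), this gives $\bar m\le C\delta+C\epsilon_1\bar m$. We conclude that

$$
\bar m+\mathcal D(T)+z\le C\delta. \tag{20}
$$

*Conclusion.* By Lemma 2 and (20), $M_n/2=\kappa_n+O(\delta^{3/4})$ and $P_n/M_n=\nu_n+O(\delta^{3/4})$. Since $q=\sum\phi_nu_n$, Lemma 1 and (15) give $\bar\varepsilon\le C\delta^{1/2}$. By continuity this holds for every $\bar T$, and with (15) it proves (a).

The continuity equation for $\rho_j$ gives $|\frac d{dT}\int\phi_n^2\rho_j|\le C\delta/T$. Replacing $\phi_n^2$ by the indicator of the $n$th cell costs $O(\delta)$. This proves (b).

Conservation of $\int\rho_1$ gives the first part of (c). Finally, (a) implies

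$$
\mathcal V(T)=\tfrac43H(f(T))+O(\delta^{1/2}+\tau),
$$

while (19) and (20) imply $\Delta\mathcal V\ge-C(\tau+\epsilon_1)$. This proves the second part of (c). ∎

## V. Permanent intensity redistribution

We regard the fastest soliton as the signal and the others as controls. The time $T_0$ may be taken as negative as desired, so that the input consists of well separated solitons with fractions close to $f_n^-$.

**Theorem 2.** *Fix $h$ as in (3), with $h^\infty_{11},h^\infty_{12},h^\infty_{22}$ not all equal, and fix $\epsilon>0$. There is an $N$-soliton $Q$, with $N\le4$ and satisfying (8), such that for all sufficiently small $\delta$ every solution in Theorem 1 obeys*

$$
|f_N(T)-f_N^-|\ge1-\epsilon\qquad\text{for all }T\ge T_*.
$$

The construction depends on the sign of $\eta=h^\infty_{11}+h^\infty_{22}-2h^\infty_{12}=\hat h''/2$. Below, $o(1)$ tends to zero with $\delta$, uniformly for $T\ge T_*$. Note that $\tau=o(1)$.

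### A. Dominant intra-species attraction: η > 0

Take $k_1=1-i\nu$ and $k_2=1+i\nu$ with $\nu>0$. Choose $v_2^-=(1,0)$ and $v_1^+=(\sqrt\varphi,\sqrt{1-\varphi})$. Put $\beta=|b_{21}|=\nu/\sqrt{1+\nu^2}$. Equation (7) gives

$$
1-f_2^+=\frac{(1-\beta^2)\varphi(1-\varphi)}{1-\varphi+\beta^2\varphi}.
$$

For $\varphi=1/(1+\beta)$ we have

$$
f_2^-=1,\qquad f_2^+=\frac{2\beta}{1+\beta},\qquad f_1^+=\frac1{1+\beta}.
$$

Choose $\nu$ so small that $f_2^+<\epsilon/2$ and $f_2^+<f_1^+$.

Here $H$ equals $\frac\eta2(f_1-f_2)^2$ plus a polynomial in $f_1+f_2$. Theorem 1(c) therefore gives

$$
f_1+f_2=f_1^++f_2^++o(1),\qquad(f_1-f_2)^2\ge(f_1^+-f_2^+)^2-o(1).
$$

The difference $f_1-f_2$ is continuous and positive at $T_*$, so it never changes sign. Hence $f_2(T)\le f_2^++o(1)<\epsilon$ for all $T\ge T_*$.

### B. Balanced attraction: η = 0

Now $\hat h'$ is a nonzero constant. In the preceding construction, change $\kappa_2$ slightly so that $\hat h'\cdot(\kappa_2^2-1)<0$. Condition (8) and the bound $f_2^+<\epsilon/2$ persist. Theorem 1(c) gives

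$$
-o(1)\le H(f)-H(f^+)=\hat h'\cdot\kappa_2(\kappa_2^2-1)(f_2-f_2^+)+o(1).
$$

Again $f_2(T)\le f_2^++o(1)<\epsilon$.

### C. Dominant inter-species attraction: η < 0

Take three controls and a light signal:

$$
(k_1,k_2,k_3,k_4)=(1-3i,\ 1-2i,\ 1-i,\ \kappa),\qquad0<\kappa<1.
$$

Condition (8) holds. Give all three controls the outgoing polarization $v=(\sqrt\varphi,\sqrt{1-\varphi})$. Order the pair collisions so that the signal meets the controls last. Then (7) gives

$$
v_4^+\propto[I+(B-1)vv^\dagger]\,v_4^-,\qquad B=\prod_{n=1}^3\frac{\kappa-k_n}{\kappa+k_n^*}.
$$

Since $k_1k_2k_3=-10$ is real, $B\to-1$ as $\kappa\to0$. If also $\varphi\to1/2$, the matrix tends to minus the matrix that exchanges the two components. Thus $|f_4^+-f_4^-|\to1$ when $v_4^+$ is either basis vector.

Choose $\varphi$ near $1/2$ with $\hat h'(\varphi)\ne0$, and then $\kappa$ small, so that

$$
\kappa^2\max_{[0,1]}|\hat h'|<|\hat h'(\varphi)|,\qquad|f_4^+-f_4^-|>1-\epsilon/2.
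$$

Take $f_4^+=0$ if $\hat h'(\varphi)>0$, and $f_4^+=1$ otherwise. On $[0,1]^4$, consider

$$
H(f)-\hat h'(\varphi)\sum_n\kappa_nf_n=\sum_{n=1}^3\big[\hat h(f_n)-\hat h'(\varphi)f_n\big]+\kappa\big[\kappa^2\hat h(f_4)-\hat h'(\varphi)f_4\big].
$$

The first three terms are strictly concave with maximum at $\varphi$. The last is strictly monotone with maximum at $f_4^+$. So $f^+$ is the unique maximizer.

By Theorem 1(c), the value at $f(T)$ is within $o(1)$ of the maximum. Compactness gives $f(T)=f^++o(1)$, so in this case all four populations are locked. This completes the proof of Theorem 2. ∎

## VI. Summary and conclusion

Matter wave switching needs neither exactly equal scattering lengths nor an exact Riccati relation. Under condition (8), the solitons emerging from a nearly integrable collision persist forever, and their populations follow the Manakov prediction for an exponentially long time. For every form of residual mismatch between the scattering lengths, at most three control solitons produce a permanent switch with efficiency arbitrarily close to one.

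The results have four limitations:

- The admissible mismatch depends on the solitons and the target efficiency, and we have not estimated it numerically.
- Condition (8) is used essentially in the all-time argument.
- The lens transformation needs a positive $\lambda$, which excludes a static confining trap over infinite times.
- For a general outgoing state, we do not prove that the individual populations stay fixed beyond the time scale of Theorem 1(b).
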